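\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{maintheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Nonexpansive directions by Galois conjugation]
{Nonexpansive directions in the Jeandel-Rao Wang shift\\ by Galois conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Labb\'e, Mann and McLoud-Mann that the minimal subshift $X_0$ of the Jeandel-Rao Wang shift has exactly four nonexpansive directions, of slopes $0$, $\varphi+3$, $-3\varphi+2$ and $-\varphi+\frac52$, where $\varphi$ is the golden mean. It rests on one linear identity and on the fact that the small positive numbers $\varphi^{-j}$ have large Galois conjugates of alternating signs. The same setting also gives the Sturmian structure of the Conway worms.
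\end{abstract}

\maketitle

\section{Introduction}

A \emph{Wang tile} is a unit square with a color on each side. A finite set of Wang tiles is \emph{aperiodic} if translates of its members tile the plane with matching colors, but never periodically. Berger \cite{Ber66} constructed the first such set. Jeandel and Rao \cite{JR21} found one with 11 tiles and proved that no smaller one exists. The tilings by their set form the \emph{Jeandel-Rao Wang shift}. Labb\'e identified a minimal subshift $X_0$ inside it \cite{Lab21c} and showed that $X_0$ is the coding of a $\Z^2$-rotation of a torus by a polygonal partition \cite{Lab21a,Lab21b}.

\subsection*{Conway worms and nonexpansive directions}
Two Penrose tilings may coincide everywhere except along a straight strip, known as a \emph{Conway worm}. Worms arise when an orbit in the internal space meets the boundary of a window \cite{dB81,Rob96}. Their directions are nonexpansive in the sense of Boyle and Lind \cite{BL97}, and Jang and Robinson \cite{JaR25} proved that Penrose tilings have no other nonexpansive directions. To exclude other directions, it is not enough to confine the differences between two tilings to finitely many strips. For instance, two chair tilings can differ along just two half-lines, and the chair tiling has no expansive direction at all \cite{Jan26}.

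\subsection*{Main result}
Let $\varphi=(1+\sqrt5)/2$. We give a new proof of the following theorem.

\begin{maintheorem}[Labb\'e, Mann and McLoud-Mann \cite{LMM23}]\label{thm:main}
The subshift $X_0$ has exactly four nonexpansive directions. Their slopes are $0$, $\varphi+3$, $-3\varphi+2$ and $-\varphi+\frac52$.
\end{maintheorem}

The torus is $\R^2/M\Z^2$ with $M=\left(\begin{smallmatrix}\varphi&1\\0&\varphi+3\end{smallmatrix}\right)$. Write $*$ for the Galois conjugation $\varphi\mapsto1-\varphi$, applied entrywise to vectors and matrices. We show that the nonexpansive directions are spanned by the vectors $Mu^*$, where $u$ runs over the directions of the edges of the partition:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
u & u^* & Mu^* & \text{slope of }Mu^*\\ \hline
(1,0) & (1,0) & (\varphi,0) & 0\\
(0,1) & (0,1) & (1,\varphi+3) & \varphi+3\\
(1,\varphi) & (1,1-\varphi) & (1,2-3\varphi) & -3\varphi+2\\
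(1,\varphi^2) & (1,2-\varphi) & (2,5-2\varphi) & -\varphi+\frac52
\end{array}
\end{equation}
The idea is that two nearby points separated by an edge are still separated after we slide both by $\varphi^{-j}u$ along that edge. In the tiling, this slide is a translation by about $(-\varphi)^jMu^*/\sqrt5$. A single difference between two tilings therefore recurs arbitrarily far towards \emph{both} ends of a line.

The proof in \cite{LMM23}, the only earlier one we know of, begins with Auslander's theorem on the maximal equicontinuous factor. It obtains the slopes from a linear system with three cases, moves the boundary of the partition onto four base segments with a table of 42 translations, and uses a second table to single out the orbit of the origin, which is treated separately. None of these steps is needed here.

We keep from \cite{LMM23} the plan of producing worms from the returns of an orbit to an edge, and we use the one-sided limits of \cite{Lab21a}. Galois conjugation is the usual star map of the theory of model sets \cite{BG13}. Sliding a face of a window within its own hyperplane is familiar from the study of almost canonical windows \cite{Jul10,Auj15}. Our contribution is the short argument that combines these ingredients, in particular Proposition~\ref{prop:slide}.

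\subsection*{Structure of the article}
Sections~\ref{sec:subshifts} and~\ref{sec:JR} recall nonexpansive directions and the definition of $X_0$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:worms} is a supplement that recovers the second theorem of \cite{LMM23}, and Section~\ref{sec:questions} discusses other partitions.

\section{Subshifts and nonexpansive directions}\label{sec:subshifts}

Let $\mathcal A$ be a finite set. A \emph{subshift} is a closed set $X\subset\mathcal A^{\Z^2}$ invariant under the shifts $(\sigma^nx)_m=x_{m+n}$. For $x,y\in X$, put
\[
D(x,y)=\{n\in\Z^2 : x_n\neq y_n\}.
\]
For a line $F\subset\R^2$ through the origin, let $F^t$ be the set of points of $\Z^2$ at distance at most $t$ from $F$. The direction $F$ is \emph{nonexpansive} if, for every $t>0$, two distinct elements of $X$ agree on $F^t$. We include the proof of a standard compactness fact, see \cite[Lemma~2.9]{ELMW01}.

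\begin{lemma}\label{lem:half}
If $F$ is nonexpansive, then there are a unit vector $v\perp F$ and distinct $x,y\in X$ such that $\langle\,\cdot\,,v\rangle$ is bounded below on $D(x,y)$.
\end{lemma}

\begin{proof}
Fix a unit vector $v\perp F$. For each integer $t\geq1$, take $x\neq y$ agreeing on $F^t$. Let $d\geq t$ be the infimum of $|\langle\,\cdot\,,v\rangle|$ on $D(x,y)$, and choose $n\in D(x,y)$ with $|\langle n,v\rangle|<d+1$. Replacing $v$ by $-v$ if necessary, we have $\langle n,v\rangle>0$ for infinitely many $t$. For these $t$, the configurations $\sigma^nx$ and $\sigma^ny$ differ at the origin and agree at every $m$ with $-t\leq\langle m,v\rangle\leq-1$. Any limit point of these pairs has the required property.
\end{proof}

\section{The Jeandel-Rao Wang shift}\label{sec:JR}

Let $\Gamma_0=M\Z^2$. Labb\'e's partition $\mathcal P_0$ of $\R^2/\Gamma_0$ is drawn in \cite{Lab21a} and in \cite[\S4]{LMM23}. We lift it to the plane and regard it as a locally constant, $\Gamma_0$-periodic labeling
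\[
c:\R^2\setminus\Delta\to\{0,1,\dots,10\},
\]
where $\Delta$ is the union of the boundaries of the polygons. Any formula containing $c(z)$ is understood to assert that $z\notin\Delta$. The subshift $X_0$, also denoted $\mathcal X_{\mathcal P_0,R_0}$, consists of the configurations $x$ such that, for each finite $S\subset\Z^2$, some $p\in\R^2$ satisfies $x_n=c(p+n)$ for all $n\in S$.

Let $U=\{(1,0),(0,1),(1,\varphi),(1,\varphi^2)\}$. The proof of Theorem~\ref{thm:main} uses only two features of the partition.
\begin{itemize}
\item[(P1)] The set $\Delta$ is the union of the $\Gamma_0$-translates of finitely many closed segments $E_1,\dots,E_r$. These translates, called \emph{edges}, meet only at their endpoints, and the two sides of an edge have different labels. The directions of the edges are exactly those of the vectors in $U$.
\item[(P2)] If $q-p\notin\Gamma_0$, then the open set $\{z\in\R^2: c(p+z)\neq c(q+z)\}$ is nonempty.
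\end{itemize}
Both are read off the partition. For (P2), note that modulo $\Gamma_0$ the region labeled $0$ consists of three triangles of height $1$, with bases $[0,\varphi-1]$, $[\varphi-1,1]$ and $[1,\varphi]$ on the horizontal axis. If the set in (P2) were empty, translation by $q-p$ would preserve this region. The middle triangle is narrower than the other two, so it would be sent to one of its own $\Gamma_0$-translates, giving $q-p\in\Gamma_0$.

\section{Calculating the nonexpansive directions for \texorpdfstring{$X_0$}{X0}}\label{sec:proof}

\subsection{Positions and Galois conjugates}
Let $\Lambda=\Z[\varphi]^2$, a dense subgroup of $\R^2$. Since $M-\varphi I$ is an integer matrix, each $z\in\Lambda$ is uniquely of the form $z=n+Mg$ with $n,g\in\Z^2$. We call $\nu(z)=n$ the \emph{position} of $z$. From $M-M^*=\sqrt5\,I$ we get $z-z^*=\sqrt5\,g$, and substituting this in $n=z-Mg$ gives
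\begin{equation}\label{eq:nu}
\nu(z)=\frac{Mz^*-M^*z}{\sqrt5}.
\end{equation}

Let $x\in X_0$. Apply the definition of $X_0$ to larger and larger squares $S$, choose the resulting points in a bounded fundamental domain of $\Gamma_0$, and extract a convergent subsequence $p_k\to p$. Since $z-\nu(z)\in\Gamma_0$, for each $z\in\Lambda$ we have
\begin{equation}\label{eq:rep}
x_{\nu(z)}=c(p_k+z)\quad\text{for all large }k.
\end{equation}
We say that a convergent sequence satisfying \eqref{eq:rep} \emph{represents} $x$.

\subsection{Crossing an edge}

\begin{proposition}\label{prop:cross}
For each $u\in U$, the line $F=\R Mu^*$ is nonexpansive for $X_0$.
\end{proposition}

\begin{proof}
Take an edge $E$ parallel to $u$. The edges not parallel to $u$ have countably many $\Lambda$-translates, each meeting $E$ at most once. Choose an interior point $p$ of $E$ lying on none of these translates. The vector $(1,-1)$ is parallel to no edge, so
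\[
x^\pm_n=\lim_{\varepsilon\to0^+}c\bigl(p+n\pm\varepsilon(1,-1)\bigr)
\]
defines two elements $x^\pm$ of $X_0$. By (P1), they differ at the origin.

They can differ at $n$ only if $p+n\in\Delta$. Thus $D(x^+,x^-)$ is contained in the union of the sets $\nu(Z_i)$, $1\leq i\leq r$, where $Z_i=\Lambda\cap(E_i-p)$. Suppose that $Z_i$ contains a point $z_0$. By the choice of $p$, the edge $E_i$ is then parallel to $u$. For $z\in Z_i$, conjugating $\det(z-z_0,u)=0$ gives $z^*-z_0^*\in\R u^*$, so $Mz^*\in Mz_0^*+F$. Since $Z_i$ is bounded, \eqref{eq:nu} shows that $\nu(Z_i)$ lies within a bounded distance of $F$.

Hence $D(x^+,x^-)\subset F^s$ for some $s$. Given $t>0$, take $n\in\Z^2\setminus F^{s+t}$. Then $\sigma^nx^+$ and $\sigma^nx^-$ are distinct and agree on $F^t$.
\end{proof}

\subsection{Sliding along an edge}

\begin{proposition}\label{prop:slide}
For any distinct $x,y\in X_0$, there are $w\in\Lambda$ and $u\in\pm U$ such that
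\[
\nu(w+\varphi^{-j}u)\in D(x,y)\quad\text{for all large integers }j.
\]
\end{proposition}

\begin{proof}
Let $p_k\to p$ and $q_k\to q$ represent $x$ and $y$. Suppose first that $q-p\notin\Gamma_0$, and let $O$ be the nonempty open set in (P2). Since $c$ is locally constant, \eqref{eq:rep} gives $\nu(O\cap\Lambda)\subset D(x,y)$. By density there is a point $w\in O\cap\Lambda$, and any $u\in U$ will do.

Otherwise, after translating $(q_k)$ by an element of $\Gamma_0$, we have $p=q$. Take $w\in D(x,y)$. For large $k$, the endpoints of the segment $[p_k+w,q_k+w]$ have different labels, so the segment meets an edge. These segments shrink to the point $p+w$, near which there are only finitely many edges. Passing to a subsequence, we may assume that they all meet the same edge $E$, and then $p+w\in E$. Choose $u\in\pm U$ pointing from $p+w$ into $E$, so that $p+w+\varphi^{-j}u$ is an interior point of $E$ for all large $j$.

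Fix such a $j$ and put $z=w+\varphi^{-j}u$. By (P1), a small disk centered at $p+z$ is cut by $E$ into two open half-disks with constant and different labels. For large $k$, the segment $[p_k+z,q_k+z]$ lies in this disk, and its endpoints are outside $\Delta$ by \eqref{eq:rep}. It meets the line containing $E$, because it is a translate of $[p_k+w,q_k+w]$ along that line. So its endpoints lie in different half-disks, and \eqref{eq:rep} gives $x_{\nu(z)}\neq y_{\nu(z)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The four lines $\R Mu^*$, $u\in U$, are nonexpansive by Proposition~\ref{prop:cross}. Their slopes are the four distinct numbers in \eqref{eq:table}.

Conversely, let $F$ be nonexpansive. Take $v,x,y$ from Lemma~\ref{lem:half}, and then $w,u$ from Proposition~\ref{prop:slide}. Since $(\varphi^{-1})^*=-\varphi$, Equation~\eqref{eq:nu} gives
\[
\bigl\langle\nu(w+\varphi^{-j}u),v\bigr\rangle=\frac{(-\varphi)^j}{\sqrt5}\,\langle Mu^*,v\rangle+O(1)\qquad(j\to\infty).
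\]
The left side is bounded below, whereas $(-\varphi)^j$ is unbounded in both directions. Therefore $\langle Mu^*,v\rangle=0$, that is, $F=\R Mu^*$.
\end{proof}

\section{Resolutions of the Conway worms}\label{sec:worms}

The position map also yields the second theorem of \cite{LMM23}. We prove it as it is stated there, without recomputing the explicit patterns displayed in that article. We need one more feature of the partition: the endpoints of its edges lie in $\Lambda$. Note that $\Lambda/\Gamma_0$ is the orbit of the origin in the torus.

Let $\alpha=2-\varphi$. The horizontal and diagonal steps of the mechanical path of slope $\alpha$ and intercept $\rho$ start, respectively, at the points of
\[
H_\rho=\{h\in\Z^2:\rho+h_1\alpha-h_2\in[0,1-\alpha)\},\qquad
V_\rho=\{h\in\Z^2:\rho+h_1\alpha-h_2\in[1-\alpha,1)\}.
\]

\begin{maintheorem}[\cite{LMM23}]
Let $x,y\in X_0$ be distinct and represented by sequences with the same limit $p\notin\Lambda$. There are $m\in\Z^2$, $\rho\in(0,1)$, an integer matrix $A$ and finite sets $B,G\subset\Z^2$ such that
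\[
D(x,y)=m+\bigl((AH_\rho+B)\cup(AV_\rho+G)\bigr).
\]
The patterns of $x$ and of $y$ on $m+Ah+B$ do not depend on $h\in H_\rho$, and those on $m+Ah+G$ do not depend on $h\in V_\rho$.
\end{maintheorem}

\begin{proof}
Take $(p_k)$, $(q_k)$ and $u$ as in the second case of the proof of Proposition~\ref{prop:slide}, so that $p\in\Lambda+\R u$. If $u'\in U$ is not parallel to $u$, then $\det(u,u')$ is a unit of $\Z[\varphi]$, so $u,u'$ is a $\Z[\varphi]$-basis of $\Lambda$. Thus $\Lambda\cap\R u=\Z[\varphi]u$ and $(\Lambda+\R u)\cap(\Lambda+\R u')=\Lambda$. As $p\notin\Lambda$, the set $p+\Lambda$ meets $\Delta$ only at interior points of edges parallel to $u$. Along a subsequence, all $p_k$ lie strictly on one side of the line $p+\R u$ and all $q_k$ on the other. Hence $D(x,y)=\{n\in\Z^2:p+n\in\Delta\}$, and at these positions $x$ and $y$ record the labels on those two sides.

Each edge parallel to $u$ is a $\Lambda$-translate of $[0,\ell]u$ for one of finitely many positive $\ell\in\Z[\varphi]$. As $j\to\infty$, the number $\varphi^j\ell$ tends to $+\infty$ and its conjugate tends to $0$. Its coordinates in the $\Z$-basis $(1-\alpha,\alpha)=(\varphi^{-1},\varphi^{-2})$ of $\Z[\varphi]$ are therefore eventually positive. Fix $j$ large enough for every $\ell$, and put $e=\varphi^{-j}u$. Modulo $\Gamma_0$, we can then cut the edges parallel to $u$ into pieces
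\[
b+[0,1-\alpha]e\quad(b\in B),\qquad g+[1-\alpha,1]e\quad(g\in G),
\]
with $B,G\subset\Z^2$ finite.

Write $p+m\in\rho e+\Gamma_0$ with $m\in\Z^2$ and $\rho\in(0,1)\setminus\Z[\varphi]$, and define $Ah=\nu((h_1\alpha-h_2)e)$. The point $p+n$ lies on the piece indexed by $b$, modulo $\Gamma_0$, exactly when $n-m-b\in\lambda e+\Gamma_0$ for some real $\lambda$ with $\rho+\lambda\in[0,1-\alpha]$. Such a $\lambda$ belongs to $\Z[\varphi]=\Z\alpha+\Z$, so this condition says that $n\in m+AH_\rho+b$. The labels on the two sides of the piece depend only on $b$. The same argument applies to $G$ and $V_\rho$.
\end{proof}

\section{Other partitions and a related question}\label{sec:questions}

The argument of Section~\ref{sec:proof} applies to any invertible matrix $M$ for which $M-\varphi I$ has integer entries, and to any partition of $\R^2/M\Z^2$ satisfying (P1) and (P2) for some finite set $U\subset\Lambda\setminus\{0\}$. One only replaces $(1,-1)$ by a vector parallel to no edge. The nonexpansive directions are again the lines $\R Mu^*$, $u\in U$. The sliding argument does need straight edges, so it does not cover the partition for the hat tilings in \cite{LS26}, whose boundary is partly fractal.

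\begin{question}
Is there an analogue of Proposition~\ref{prop:slide} for partitions with self-similar boundaries?
\end{question}

\end{document}
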